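\documentclass[11pt]{article}
\usepackage[total={6in, 8.5in}]{geometry}
\usepackage{amsfonts,amsthm,amssymb,amsmath}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{THM}{Theorem}[section]
\newtheorem*{THMmain}{Theorem \ref{main}}
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{PROP}[THM]{Proposition}
\newtheorem{OBS}[THM]{Observation}
\newtheorem{COR}[THM]{Corollary}
\newtheorem*{CLAu}{Claim}
\newenvironment{claimproof}{\par\noindent\textit{Proof of claim.}\space}%
  {\hfill $\blacksquare$\smallbreak}
\theoremstyle{definition}
\newtheorem{QUES}[THM]{Question}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\step}[1]{\smallskip\noindent\textbf{Step #1:}}
\numberwithin{equation}{section}

\begin{document}

\title{Toughness and spanning trees with prescribed degrees}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Win proved that, for $k\ge3$, toughness at least $\frac1{k-2}$ forces a
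spanning tree of maximum degree at most $k$. We show that a large constant
toughness allows the degrees to be specified exactly. For all $\Delta$ and
$\delta>0$ there is $t$ such that every $t$-tough graph on $n$ vertices has a
spanning tree with any given degree sequence, provided it is the degree
sequence of an $n$-vertex tree with maximum degree at most $\Delta$ and at
least $\delta n$ leaves. In particular, for each $k\ge3$, every sufficiently
tough graph of order $n\equiv2\pmod{k-1}$ has a spanning tree in which every
degree is $1$ or $k$. The same statement for $k=2$ is Chv\'atal's conjecture
for hamiltonian paths, which we do not prove. We also show that any
improvement of Win's toughness bound would imply that conjecture. Our proof
converts toughness into a family of disjoint dominating trees, and uses the
recent strong thin tree theorem to correct divisibility errors along them.
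\end{abstract}

\section{Introduction}

Graphs are finite and simple, and multigraphs have no loops. We write $c(G)$
for the number of components of $G$. A graph $G$ is \emph{$t$-tough} if
$|S|\ge t\cdot c(G-S)$ whenever $S\subseteq V(G)$ and $G-S$ is disconnected.
A \emph{$k$-tree} is a tree whose degrees are all at most $k$. Degree
sequences are regarded as multisets.

Chv\'atal \cite{Chv} conjectured in 1973 that some constant toughness forces
a hamiltonian cycle. We call the corresponding statement for hamiltonian
paths the \emph{path form} of the conjecture. Bauer, Broersma and Veldman
\cite{BBV} found graphs with no hamiltonian path and toughness arbitrarily
close to $\frac94$. In the positive direction, Segal and Verstraete \cite{SV}
recently showed that $15$-tough graphs have cycles of polynomial length; see
also Christoph, Hunter and Sudakov \cite{CHS} on almost spanning cycles.

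A hamiltonian path is a spanning subgraph that is connected and has exactly
specified degrees. Two classical theorems show that toughness suffices if
one of these two requirements is relaxed. The first gives up connectedness.

\begin{THM}[Enomoto, Jackson, Katerinis and Saito \cite{EJKS}]\label{ejks}
If $G$ is a $D$-tough graph with $n\ge D+1$ vertices, where $D$ is a positive
integer and $Dn$ is even, then $G$ has a $D$-regular spanning subgraph.
\end{THM}

\noindent
The second keeps connectedness but only bounds the degrees from above.

\begin{THM}[Win \cite{Win}]\label{win}
For $k\ge3$, every $\frac1{k-2}$-tough graph has a spanning $k$-tree.
\end{THM}

Win's theorem was extended to non-constant upper bounds by Ellingham, Nam and
Voss \cite{ENV}, and further by Hasanvand \cite{Has}. Ellingham, Shan, Ye and
Zha \cite{ESYZ} showed that toughness $\frac1{k-1}$ is enough for
$K_4$-minor-free graphs, and pointed out that no comparable improvement is
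known for general graphs. In Section \ref{remarks} we give a reason for this:
lowering the constant in Theorem \ref{win}, for even one $k$, would prove the
path form of Chv\'atal's conjecture.

In this paper we strengthen the conclusion of Win's theorem instead, and ask
for a spanning tree whose degree sequence is given in advance. Merely
avoiding degree $2$ is already nontrivial. Albertson, Berman, Hutchinson and
Thomassen \cite{ABHT} showed that no constant connectivity forces a spanning
tree without vertices of degree $2$, although minimum degree of order
$\sqrt n$ in a connected graph does. Prescribed degree sequences have been
obtained in dense graphs, for example from the tree embedding theorem of
Koml\'os, S\'ark\"ozy and Szemer\'edi \cite{KSS}, or from the Ore-type
condition of Mart\'{\i}nez-Cuero and Rivera-Campo \cite{MR}. Tough graphs,
however, can have bounded degree, large girth, or linear diameter.

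Our main result is that constant toughness forces every bounded degree
sequence that is not close to that of a path.

\begin{THM}\label{main}
For every integer $\Delta$ and every $\delta>0$ there is $t$ with the
following property. Let $G$ be a $t$-tough graph with $n$ vertices, and let
$\mathbf d$ be the degree sequence of an $n$-vertex tree with maximum degree
at most $\Delta$ and at least $\delta n$ leaves. Then $G$ has a spanning tree
with degree sequence $\mathbf d$.
\end{THM}

In a tree with no vertex of degree $2$, at least half of the vertices are
leaves. Taking $(n-2)/(k-1)$ terms equal to $k$ therefore gives the
following. The divisibility condition is clearly necessary.

\begin{COR}\label{regular}
For every $k\ge3$ there is $t_k$ such that every $t_k$-tough graph of order
$n\equiv2\pmod{k-1}$ has a spanning tree in which every vertex has degree $1$
or $k$.
\end{COR}

\noindent
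For $k=2$ this statement is exactly the path form of Chv\'atal's conjecture.
Using degrees $1$ and $3$, together with one vertex of degree $4$ when $n$ is
odd, we also see that toughness succeeds where connectivity fails.

\begin{COR}\label{hist}
Every sufficiently tough graph with at least four vertices has a spanning
$4$-tree with no vertex of degree $2$.
\end{COR}

Examples show that the form of Theorem \ref{main} cannot be changed much. For
large $n$, the $t$th power of an $n$-cycle is $t$-tough and $2t$-regular, so
$t$ must grow at least linearly with $\Delta$. The same graph has diameter
linear in $n$, so we cannot prescribe the isomorphism type of the tree. Nor
can we prescribe the degree of each individual vertex, since the neighbors of
a vertex cannot all be leaves. Finally, the theorem with $\delta=0$ would
include the path form of Chv\'atal's conjecture. Our value of $t$ is very
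large and we do not try to optimize it.

The proof has two main ingredients. In Section \ref{trees} we convert
toughness into many disjoint, sparse, dominating trees of maximum degree $3$.
One of these will make our spanning subgraph connected. In Section
\ref{proof} we use the others to carry small errors to a few special
vertices, each of which may become either a leaf or a vertex of degree $k$.
This is in the spirit of the absorbing method of R\"odl, Ruci\'nski and
Szemer\'edi \cite{RRS}, but we absorb fractional errors and round only at the
very end. The special vertices are chosen using the strong thin tree theorem
from the recent preprint \cite{OAI}, which we quote as Theorem \ref{thin}.

\section{Disjoint dominating trees}\label{trees}

Disjoint connected dominating sets have been studied in highly connected
graphs by Censor-Hillel, Ghaffari and Kuhn \cite{CGK}, and in pseudorandom
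graphs by Dragani\'c and Krivelevich \cite{DK}. As in \cite{DK}, we first
find dominating sets using the Local Lemma and then connect them. We need
extra control over degrees and bipartitions, and we have no expansion
available.

Throughout this section $G$ is a noncomplete $t$-tough graph with vertex set
$V$, where $|V|=n$ and $t\ge4$. Thus $n>2t$, and every independent set has at
most $n/t$ vertices. We fix $\theta$ with $0<\theta\le\frac1{100}$, and a
$D$-regular spanning subgraph $H$ of $G$. A set $X\subseteq V$ has
\emph{density} $x$ if every vertex of $G$ has between $(1-2\theta)xD$ and
$(1+2\theta)xD$ $H$-neighbors in $X$. Double counting then gives
$(1-2\theta)xn\le|X|\le(1+2\theta)xn$. Note that $V$ has density $1$.

We use Hoeffding's inequality, the symmetric Local Lemma (see \cite{AS}), and
the integrality of network flows.

\begin{LEM}\label{density}
\textnormal{(a)} Let $x_1,\dots,x_s$ be positive reals with sum at most $1$,
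and let $D$ be large in terms of these and $\theta$. If every vertex has at
most $\theta D$ $H$-neighbors in $W\subseteq V$, then $V-W$ contains disjoint
sets of densities $x_1,\dots,x_s$.

\noindent
\textnormal{(b)} If $X$ and $Y$ have densities $x$ and $y$, then there is a
map $X\to Y$ sending each vertex to an $H$-neighbor, all of whose fibers have
size between $\lfloor0.9x/y\rfloor$ and $\lceil1.1x/y\rceil$.
\end{LEM}

\begin{proof}
(a) Put each vertex of $V-W$ in the $i$th set with probability $x_i$,
independently. The probability that a given vertex has too few or too many
$H$-neighbors in the $i$th set is at most $2\exp(-2\theta^2x_i^2D)$. Each such
event is mutually independent of all but at most $sD^2$ others, so the Local
Lemma applies.

(b) Let each vertex of $X$ divide one unit equally among its $H$-neighbors in
$Y$. Each vertex of $Y$ receives between $0.9x/y$ and $1.1x/y$, and we can
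round this flow to an integral one.
\end{proof}

In (b), the map is injective if $y=2x$, its fibers have size $1$, $2$ or $3$
if $x=2y$, and they have size at most $2/y$ if $X=V$ and $y\le\frac12$.

The next lemma is a matroid version of Haxell's matching theorem \cite{Hax},
of the kind developed by Aharoni and Berger \cite{AB}. We include a proof,
which uses Haxell's method.

\begin{LEM}\label{select}
Let $\Lambda$ be a multigraph whose vertex set is partitioned into $m$
nonempty parts with no edges between them. Let \emph{conflict} be a reflexive
symmetric relation on $E(\Lambda)$. Suppose that, for each
$\LL\subseteq E(\Lambda)$, deleting all edges that conflict with a member of
$\LL$ leaves at most $m+|\LL|/2$ components. Then $\Lambda$ has a spanning
forest with $m$ components in which no two distinct edges conflict.
\end{LEM}

\begin{proof}
Consider the largest spanning forests $F$ in which no two distinct edges
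conflict, and suppose they have more than $m$ components. A \emph{chain} for
$F$ is a sequence of edges $e_1,\dots,e_l$, $l\ge0$, with the following
properties, where $B_j$ is the set of edges of $F$ that conflict with $e_j$.
\begin{itemize}
\item[(i)] $e_j$ joins two components of $F-(B_1\cup\dots\cup B_{j-1})$.
\item[(ii)] For $i<j$, $e_j$ conflicts with no member of $B_i\cup\{e_i\}$.
\item[(iii)] $B_j\ne\emptyset$ for $j<l$.
\end{itemize}
The sets $B_j$ are disjoint, so $l$ is bounded. Choose $F$ and a chain so
that $(|B_1|,\dots,|B_l|,\infty)$ is lexicographically least.

Suppose all $B_j$ are nonempty. Let $B$ be their union and
$\LL=B\cup\{e_1,\dots,e_l\}$. Then $c(F-B)>m+|B|\ge m+|\LL|/2$, so some edge
conflicting with no member of $\LL$ joins two components of $F-B$. Appending
it to the chain gives a smaller vector, a contradiction.

So $B_l=\emptyset$, and by maximality $F+e_l$ has a cycle. By (i) the cycle
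contains an edge $g\in B_j$ for some $j<l$; take $j$ least, and let
$F'=F+e_l-g$. For $i\le j$, deleting $B_1\cup\dots\cup B_{i-1}$ from $F$ and
from $F'$ gives the same partition into components. Hence $e_1,\dots,e_j$ is
a chain for $F'$, with sets $B_1,\dots,B_{j-1},B_j-\{g\}$. This again gives a
smaller vector.
\end{proof}

We now describe the pieces that will be joined into trees. An
\emph{$(\ell,y)$-frame} consists of the following.
\begin{itemize}
\item A family of disjoint paths $x_1x_2\dots x_{2\ell-1}$ in $H$, called
\emph{spines}, whose first vertices form a set of density $y$. The vertices
$x_1,x_3,\dots,x_{2\ell-1}$ are the \emph{anchors} of the spine.
\item For each anchor $x$, a \emph{tag} $x^*$. The tags are distinct and lie
on no spine.
\item A map $a$ sending every vertex of $V$ to an anchor adjacent to it in
$H$, with $a(x^*)=x$ for each anchor $x$, and with fibers of size at most
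$3/y$.
\end{itemize}
The \emph{vertices} of a frame are its spine vertices and its tags.

\begin{OBS}\label{frames}
Suppose $m4^{\ell+2}y\le\theta$, and $D$ is large in terms of these numbers.
If every vertex has at most $\theta D$ $H$-neighbors in $W$, then $V-W$
contains $m$ disjoint $(\ell,y)$-frames such that every vertex has at most
$\theta D/3$ $H$-neighbors in their union.
\end{OBS}

\begin{proof}
For each frame take sets $X_i$ of density $2^{i-1}y$ and $Y_i$ of density
$2^iy$, for $1\le i\le2\ell-1$, all disjoint. The total density is at most
$\theta/4$. Injections $X_i\to X_{i+1}$ and $X_i\to Y_i$ from Lemma
\ref{density}(b) give the spines, which start in $X_1$, and the tags. For $a$
take a map $V\to X_1$ from Lemma \ref{density}(b) and redefine it on the tags.
\end{proof}

A \emph{link} of a frame is a path $uwv$ in $G$ such that $a(u)$ and $a(v)$
lie on different spines. Its \emph{support} is $\{a(u),u,w,v,a(v)\}$. We
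regard the link as an edge joining these two spines, and apply Lemma
\ref{select} with the spines as vertices and the frames as parts. Given
$\LL$, a link \emph{survives} if it conflicts with no member of $\LL$. The
\emph{label} of $v\in V$ in a frame is the component of the surviving
multigraph that contains the spine through $a(v)$.

Suppose some links with disjoint supports form a spanning tree on the spines
of a frame. For each of them, $uwv$ say, join $a(u)$ to $a(v)$ by a path
through new copies of $u,w,v$. With the spines this gives a tree $T$, which
we call the \emph{expanded tree}, and a homomorphism $T\to G$. Each anchor
meets at most one new path, so $T$ has maximum degree at most $3$, and the
first vertices of spines have degree at most $2$. All anchors lie on one side
of the bipartition of $T$, which we call the \emph{even} side.

The difficulty is that links may run through spines, so that the
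homomorphisms need not be injective. We therefore work in two rounds. The
first round tolerates such overlaps. Its trees then take the place of the
toughness hypothesis in the second round, where the spines are chosen to
avoid them.

\begin{PROP}\label{first}
Let $m_0$ be a positive integer and $y_0=\theta/(4^{22}m_0)$. Suppose $D$ is
large in terms of $m_0$ and $\theta$, and $t$ is large in terms of $m_0$,
$\theta$ and $D$. Then there are $m_0$ disjoint $(20,y_0)$-frames, and links
with pairwise disjoint supports forming a spanning tree on the spines of each
frame. Moreover, if $W$ is the set of all vertices of these frames and links,
then every vertex has at most $\theta D/2$ $H$-neighbors in $W$.
\end{PROP}

\begin{proof}
Take frames from Observation \ref{frames}, with maps $a_1,\dots,a_{m_0}$, and
let $W_0$ be their union. Say that two links conflict if their supports meet,
or if they contain vertices outside $W_0$, one from each link, with a common
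$H$-neighbor. If Lemma \ref{select} applies, then every vertex has at most
three $H$-neighbors in $W-W_0$, and we are done.

Let $\LL$ be a set of links and $Z$ the union of their supports, so that
$|Z|\le5|\LL|$. Let $Z_j$ consist of $Z$, of $a_j^{-1}(Z)$, and of all
vertices outside $W_0$ that have a common $H$-neighbor with a vertex of $Z$.
Then $|Z_j|\le(1+3/y_0+D^2)|Z|$, and every link of frame $j$ lying in $G-Z_j$
survives. So two vertices joined by a walk of even length in $G-Z_j$ have the
same label in frame $j$.

\begin{CLAu}
The vertices of $G-Z_j$ have at most $1+2|Z_j|/t$ labels in frame $j$.
\end{CLAu}

\begin{claimproof}
Each component of $G-Z_j$ has at most two labels, and only one if it is not
bipartite. If $G-Z_j$ is disconnected, the claim follows from toughness. The
only other case to consider is that $G-Z_j$ is connected and bipartite. Then
$n-|Z_j|\le2n/t\le n/2$, so $|Z_j|\ge t$, and the claim holds.
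\end{claimproof}

A component of the surviving multigraph is one of these labels unless all
tags of its spines lie in the relevant set $Z_j$. A tag $x^*$ of frame $j$
lies in $Z_j$ only if $\{x,x^*\}$ meets $Z$. These pairs are disjoint, over
all frames, and each spine has $20$ of them. So the number of components is
at most
\[
 m_0+\sum_{j=1}^{m_0}\frac{2|Z_j|}t+\frac{|Z|}{20}\;\le\;m_0+\frac{|\LL|}2
\]
when $t$ is large, as required.
\end{proof}

\begin{THM}\label{dom}
For every positive integer $m$ there is $\beta$, depending only on $m$ and
$\theta$, with $0<\beta\le\theta/(8m)$ and the following property. Suppose
$D$ is large in terms of $m$ and $\theta$, and $t$ is large in terms of $m$,
$\theta$ and $D$. Then $G$ contains $m$ disjoint trees of maximum degree at
most $3$ such that
\begin{itemize}
\item[(a)] each tree has a set of vertices of density $\beta$, all lying on
one side of its bipartition and having degree at most $2$ in the tree; and
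\item[(b)] every vertex of $G$ has at most $\theta D$ $H$-neighbors in the
union of the trees.
\end{itemize}
\end{THM}

\begin{proof}
Define, in this order,
\[
 \ell=\lceil20+60\cdot4^{22}/\theta\rceil,\qquad
 \beta=\theta/(m4^{\ell+2}),\qquad
 m_0=\lceil80m(1+3/\beta)\rceil .
\]
Apply Proposition \ref{first}, obtaining $W$ and \emph{old} frames with maps
$a'_j$ and expanded trees $T'_j$, for $1\le j\le m_0$. Each vertex of $G$ is
the image of at most two vertices of these trees in total, one on a spine and
one on a link.

Next take $m$ disjoint \emph{new} $(\ell,\beta)$-frames in $V-W$ from
Observation \ref{frames}, with maps $a_1,\dots,a_m$. Let $Y$ be the set of
all their tags. We allow only those links of new frames whose three vertices
lie in $W\cup Y$, and say that two links conflict if their supports meet.
Since $W\cup Y$ avoids all new spines, the expanded trees given by Lemma
\ref{select} will be disjoint subgraphs of $G$ satisfying (a) and (b). It
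remains to verify the hypothesis of that lemma.

Let $Z$ be the union of the supports of a set $\LL$ of links, and let
$Z_i=Z\cup a_i^{-1}(Z)$, so that $|Z_i|\le(1+3/\beta)|Z|$. Call a vertex
\emph{$i$-free} if it lies in $(W\cup Y)-Z_i$. Two $i$-free vertices with a
common neighbor in $W-Z$ have the same label in new frame $i$.

Fix $j$. Delete from $T'_j$ the even vertices whose image is in $Z$, and the
odd vertices whose image is in $Z_i$. If $s_{ij}$ vertices are deleted, then
at most $1+2s_{ij}$ components remain. In such a component, any two even
vertices at distance two have a common neighbor whose image is $i$-free.
Therefore all $i$-free vertices adjacent in $G$ to the image of an even vertex
of the component have the same label. In particular, the tags $v$ of new
frame $i$ with $v\notin Z_i$ and $a'_j(v)\notin Z$ have at most $1+2s_{ij}$
labels.

If a spine of new frame $i$ has no such tag, then each of its $\ell$ tags $v$
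has $\{v,a_i(v)\}\cap Z\ne\emptyset$ or $a'_j(v)\in Z$. Over all new frames,
the first possibility occurs for at most $|Z|$ tags. So, for every $j$, the
surviving multigraph has at most
\[
 m+2\sum_{i=1}^m s_{ij}+\frac{|Z|+|(a'_j)^{-1}(Z)|}{\ell}
\]
components. Now $\sum_js_{ij}\le2|Z_i|$, and
$\sum_j|(a'_j)^{-1}(Z)|\le3|Z|/y_0$ because the old frames are disjoint.
Averaging over $j$, the number of components is at most
\[
 m+\frac{4m(1+3/\beta)}{m_0}\,|Z|+\frac{1+3\cdot4^{22}/\theta}{\ell}\,|Z|
 \;\le\;m+\frac{|Z|}{10}\;\le\;m+\frac{|\LL|}2 . \qedhere
\]
\end{proof}

\section{Proof of Theorem \ref{main}}\label{proof}

We will build a rooted spanning tree fractionally, by letting each vertex
choose its parent from among earlier vertices. Changing a leaf into a vertex
of degree $k$ creates room for $k-1$ children at once, so errors must be
gathered in multiples of $k-1$. We deal with this first.

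\subsection{Absorbing small errors}

The following was conjectured in a weaker form by Goddyn \cite{God}, and in
this form by Asadpour, Goemans, M\k{a}dry, Oveis Gharan and Saberi
\cite{AGMOS}. The idea of using thin trees to round flows also goes back to
Goddyn.

\begin{THM}[Strong thin tree theorem \cite{OAI}]\label{thin}
There is a positive integer $C$ such that every $\lambda$-edge-connected
multigraph with at least two vertices, $\lambda\ge1$, has a spanning tree
containing at most a $C/\lambda$ fraction of the edges of every cut.
\end{THM}

An \emph{$M$-network} is a graph $\Gamma$ consisting of disjoint trees
$N_1,\dots,N_M$ of maximum degree at most $6$, a set $U$ of further vertices,
and edges $u\pi_i(u)$ for $u\in U$ and $1\le i\le M$, where
$\pi_i(u)\in V(N_i)$. We call $\pi_i(u)$ a \emph{port} of $u$, and require
that no vertex be a port of more than three members of $U$.

For a function $z$ on vertices, $z(X)$ denotes its sum over $X$. By the
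Max-Flow Min-Cut Theorem, an undirected graph with edge capacities has a flow
with net inflow $z(v)$ at each vertex $v$ provided that, for every set $X$,
$|z(X)|$ is at most the capacity of the cut determined by $X$.

\begin{LEM}\label{absorb}
For each integer $r\ge2$ there are integers $M\ge4r$ and $n_0$, and
$\eta\in(0,\frac12]$, such that every $M$-network $\Gamma$ with $|U|\ge n_0$
has a set $U_0\subseteq U$ with the following property.

Let $e:V(\Gamma)\to[-\eta,\eta]$ vanish on $U$ and at all vertices at
distance more than $2$ from $U$, and suppose that $e(V(\Gamma))+r|U_0|/2$ is
an integer multiple of $r$. Then there are $y:U_0\to\{0,1\}$ and a flow in
$\Gamma-U_0$, of value at most $\frac1{20}$ on each edge of the trees and at
most $\frac1M$ on each other edge, whose net inflow at each vertex $v$ is
\begin{equation}\label{demand}
 z(v)\;=\;e(v)-\frac rM\sum_{u\in U_0,\ uv\in E(\Gamma)}
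 \bigl(y(u)-\tfrac12\bigr).
\end{equation}
\end{LEM}

\begin{proof}
Let $M=4000rC^2$, $L=32rC^2$ and $n_0=L(9L)^{M^2}$. For a set
$X\subseteq V(\Gamma)$, let $c_i$ be the number of edges of $N_i$ leaving
$X$, and let $c=\sum_ic_i$. For $u\in U$, let $d_{ij}(u)$ be $1$ if $X$
contains exactly one of $\pi_i(u)$ and $\pi_j(u)$, and $0$ otherwise.

\step{1} We choose $U_0$. Starting from $U$, we shrink the current set $U'$
once for each ordered pair $(i,j)$ with $i\ne j$. Each time it shrinks by a
factor of at most $9L$, so it always has at least $L$ members.

Give each vertex of $N_i$ weight equal to the number of members of $U'$ of
which it is a port. Partition $N_i$ into as many subtrees of weight at least
$L$ as possible, and call these \emph{pieces}. No edge splits a piece into two
parts of weight at least $L$. So each piece has a vertex at which all
branches have weight less than $L$, and the piece has weight at most
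$6L+3\le9L$.

Form a multigraph whose vertices are the pieces and the vertices of $N_j$. It
has $L$ copies of each edge of $N_j$ and, for each $u\in U'$, an edge from
the piece containing $\pi_i(u)$ to $\pi_j(u)$. This multigraph is
$L$-edge-connected. Take a spanning tree from Theorem \ref{thin}, choose one
tree edge at each piece, and keep the corresponding members of $U'$. Each
member of $U'$ is now \emph{represented} by the member kept for its piece.

Given $X$, put each piece on the same side as one of its vertices. At most
$c_i$ pieces are split by $X$, so the resulting cut of the multigraph has at
most $Lc_j+9Lc_i+\sum_{u\in U'}d_{ij}(u)$ edges. If $u$ is kept for an
unsplit piece and $d_{ij}(u)=1$, then its edge is a tree edge in this cut.
Later stages only remove members, so the final set $U_0$ satisfies
\begin{equation}\label{pair}
 \sum_{u\in U_0}d_{ij}(u)\;\le\;10C(c_i+c_j)+\frac CL\sum_{u\in U}d_{ij}(u)
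 \quad\hbox{for all $X$ and all $i\ne j$.}
\end{equation}

From now on, let $X$ be a set of vertices of $\Gamma-U_0$, extended to $U_0$
by putting each $u\in U_0$ on a side containing at least half of its ports.
Let $\mu$ and $\nu$ be the numbers of edges of the cut that meet $U_0$ and
$U-U_0$, respectively. If the smaller side contains $p$ ports of $u\in U$,
then $\sum_{i\ne j}d_{ij}(u)=2p(M-p)$ lies between $Mp$ and $2Mp$. These
numbers $p$ sum to $\mu$ over $U_0$, and to at most $\nu$ over $U-U_0$.
Summing (\ref{pair}) gives $M\mu\le20CMc+(2CM/L)(\mu+\nu)$. As $L\ge4C$,
\begin{equation}\label{mu}
 \mu\;\le\;40Cc+\frac{4C}L\,\nu .
\end{equation}

\step{2} We assign the errors to $U_0$. From each tree vertex $v$ at distance
at most $2$ from $U$, walk to a nearest member of $U$. Then, for each stage of
Step 1 in turn, walk from the current member of $U$ to its representative,
through their piece. The walk ends in $U_0$. Initially at most $7M$ walks
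reach each member of $U$, and each stage multiplies this bound by at most
$9L$. So there is an integer $K$, depending only on $r$, such that at most
$K$ walks end at any vertex and at most $K$ walks use any edge. Let
$\eta=1/(2KM)$.

Now let $e$ be given. For $u\in U_0$, let $\sigma(u)$ be the sum of $e(v)$
over the vertices $v$ whose walks end at $u$. Then $|\sigma(u)|\le1$. Write
$A=X\cap U_0$. The cut determined by $X$ has $c+\mu+\nu$ edges, so
\begin{equation}\label{walks}
 |e(X)-\sigma(A)|\;\le\;\eta K(c+\mu+\nu)\;=\;\frac{c+\mu+\nu}{2M}.
\end{equation}

\step{3} We choose $y$. For each $i$, take a closed walk in $N_i$ that uses
each edge twice, and list the members of $U_0$ in the order in which their
ports are first visited. This list defines a path with vertex set $U_0$. The
union of these $M$ paths is an $M$-edge-connected multigraph. Its edges
correspond to walks in $\Gamma$ that together use each edge at most twice and
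avoid $U-U_0$. So at most $2(c+\mu)$ of its edges leave $A$. By Theorem
\ref{thin} it has a spanning tree $J$, not depending on $X$, with at most
$2C(c+\mu)/M$ edges leaving $A$.

Let $\lambda(u)=\frac12+\sigma(u)/r\in[0,1]$. By hypothesis $\lambda(U_0)$ is
an integer. Root $J$ and list $U_0$ in depth-first order, so that the
descendants of each vertex, including the vertex itself, form an interval.
Define $y$ by requiring each partial sum of $y$ to be the floor of the
corresponding partial sum of $\lambda$. Then $y$ takes values in $\{0,1\}$,
$y(U_0)=\lambda(U_0)$, and $y-\lambda$ has sum of absolute value less than
$1$ on every interval. Thus $y-\lambda$ is the net inflow of a flow in $J$
with all values less than $1$, and hence
\begin{equation}\label{round}
 |y(A)-\lambda(A)|\;\le\;\frac{2C}M(c+\mu).
\end{equation}

\step{4} We check the cut condition. If each $u\in U_0$ had all of its ports
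on its own side, then $z(X-U_0)$ would equal
\[
 e(X)-r\sum_{u\in A}\bigl(y(u)-\tfrac12\bigr)
 \;=\;\bigl(e(X)-\sigma(A)\bigr)+r\bigl(\lambda(A)-y(A)\bigr).
\]
Each of the $\mu$ ports on the wrong side changes this by $r/(2M)$. Using
(\ref{walks}), (\ref{round}) and then (\ref{mu}), we get
\[
 |z(X-U_0)|\;\le\;\frac{4rC}M(c+\mu)+\frac\nu{2M}
 \;\le\;\frac{164rC^2}M\,c+\Bigl(\frac{16rC^2}L+\frac12\Bigr)\frac\nu M
 \;\le\;\frac c{20}+\frac\nu M .
\]
The right-hand side is the capacity of the cut in $\Gamma-U_0$, so the
required flow exists.
\end{proof}

\subsection{Building the spanning tree}

We can now prove the main theorem, which we first repeat.

\begin{THMmain}
For every integer $\Delta$ and every $\delta>0$ there is $t$ with the
following property. Let $G$ be a $t$-tough graph with $n$ vertices, and let
$\mathbf d$ be the degree sequence of an $n$-vertex tree with maximum degree
at most $\Delta$ and at least $\delta n$ leaves. Then $G$ has a spanning tree
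with degree sequence $\mathbf d$.
\end{THMmain}

\begin{proof}
We may assume that $\Delta\ge3$, $\delta\le1$ and $G$ is not complete, so
that $n>2t$. Let $n_d$ be the number of terms of $\mathbf d$ equal to $d$,
and let $\alpha=\delta/(2\Delta^2)$. Since $n_1=2+\sum_{d\ge3}(d-2)n_d$, for
large $t$ there is $k$ with $3\le k\le\Delta$ and $n_k\ge\alpha n$. Also
$n_1\ge\alpha n$. Let $r=k-1$ and $\varphi=\alpha/(4\Delta)$.

Constants implicit in $O(\cdot)$ depend only on $\delta$ and $\Delta$. Choose
$\theta$ sufficiently small in terms of $\delta$ and $\Delta$. Take $M$,
$n_0$ and $\eta$ from Lemma \ref{absorb}, and $\beta$ from Theorem \ref{dom}
with $m=M+1$. Let
\[
 q=\lceil2/\beta\rceil,\qquad\gamma=(1-k\varphi-\theta)/q ,
\]
so that $\gamma\le\beta/2\le\theta$. Finally choose a sufficiently large even
$D$, and then a sufficiently large $t$; we may take the same $t$ for all
possible $k$. By Theorem \ref{ejks}, $G$ has a $D$-regular spanning subgraph
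$H$. We write $V=V(G)$.

\step{1} We partition and order the vertices. Theorem \ref{dom} gives trees
$T_0,T_1,\dots,T_M$. Let $A_i$ be the set of density $\beta$ in $T_i$, and
let $P_i$ be the side of the bipartition of $T_i$ containing $A_i$. By Lemma
\ref{density}(a), outside these trees there are disjoint sets with densities
as follows:
\[
\begin{array}{c|ccccc}
 \hbox{set}&B_1,\dots,B_M&U&F&\Pi&R_1,\dots,R_q\\ \hline
 \hbox{density}&2\beta&4\beta&\varphi&r\varphi&\gamma
\end{array}
\]
Let $R=R_1\cup\dots\cup R_q$ and $X=V-(F\cup\Pi\cup R)$. Every vertex has at
most $3\theta D$ $H$-neighbors in $X$.

For $1\le i\le M$, Lemma \ref{density}(b) gives maps $B_i\to A_i$ and
$\pi_i:U\to B_i$ with fibers of size $1$, $2$ or $3$. Use the first map to
attach $B_i$ to $T_i$ as leaves, and call the resulting tree $N_i$. Together
with $U$ these trees form an $M$-network $\Gamma\subseteq G$, in which every
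vertex of $A_1$ is at distance $2$ from $U$. As $D$ is large, $|U|\ge n_0$.
Take $U_0$ from Lemma \ref{absorb}. Also take a map $a:\Pi\to A_1$ along
edges of $H$, with fibers of size at most $2/\beta$.

Root $T_0$ at any vertex $\rho$. Order $V$ by listing $T_0$, with each vertex
after its parent; then $R_1,\dots,R_q$ in turn; then
$P_1\cup\dots\cup P_M\cup U\cup F$; and then everything else. Direct each
edge of $G$ from its earlier end to its later end. In $\Gamma$ every edge is
directed out of $P_1\cup\dots\cup P_M\cup U$ and into the remaining vertices.

\step{2} We specify a number of children $b(v)$ for each vertex $v\notin F$.
Let $b(\rho)=k$, and let $b=r$ on the rest of $T_0$, on $P_1,\dots,P_M$ and
on $U-U_0$. Provisionally let $b=r/2$ on $U_0$. Let $b=0$ on $\Pi$ and on the
rest of $X$.

For $R$, make a list containing $d-1$ for each term $d\notin\{1,k\}$ of
$\mathbf d$, together with $n_k-\lceil\varphi n/2\rceil$ copies of $r$. Its
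length is at most $(1-\alpha)n\le|R|$. Pad it with zeros to length $|R|$ and
assign its entries to the vertices of $R$ in nonincreasing order. The terms
of $\mathbf d$ satisfy $\sum(d-1)=n-2$, so
\begin{equation}\label{sumb}
 b(R)\;=\;n-2-r\lceil\varphi n/2\rceil .
\end{equation}
Let $b_i$ be the minimum of $b$ on $R_i$. By monotonicity, the differences
between the maximum and minimum of $b$ on the sets $R_i$ sum to at most
$\Delta$. Hence
\begin{equation}\label{avgb}
 \gamma\sum_{i=1}^qb_i\;=\;1-\frac{r\varphi}2+O(\theta)\;\le\;1 ,
\end{equation}
and the sum of $b$ over the $H$-neighbors in $R$ of any vertex is
$(1-r\varphi/2+O(\theta))D$. Let $q_0$ be the number of indices $i$ with
$b_i\ge2$. At least $0.9\alpha n$ entries of the list are at least $2$, so
$\gamma q_0\ge\alpha/3$.

Our aim is to complete the definition of $b$ with integer values, and to find
nonnegative weights on the directed edges such that
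\begin{equation}\label{aim}
\begin{array}{l}
 \hbox{every vertex except $\rho$ has in-weight $1$, and}\\
 \hbox{every vertex $v$ has out-weight $b(v)$.}
\end{array}
\end{equation}
Weights given to the same edge at different times are added. To \emph{spread}
a weight over a set means to divide it equally among the edges of $H$ joining
the vertex in question to that set.

\step{3} We give in-weight $1$ to every vertex outside $\Pi\cup\{\rho\}$.
Begin with weight $1$ on the edges of $T_0$, weight $\frac1{20}$ on the edges
of $N_1,\dots,N_M$, weight $r/(2M)$ on the edges $u\pi_i(u)$, and weight
$\beta/4$ on the edges $a(v)v$ for $v\in\Pi$. So far no in-weight exceeds
$1$, no out-weight exceeds $b$, and the vertices of $U_0$ have out-weight
exactly $r/2$.

Let each vertex of $R_1$ spread in-weight $1$ over $A_0$. This adds at most
$1.1\gamma/\beta<1$ to the out-weight of a vertex of $A_0$. Such a vertex has
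degree at most $2\le k-1$ in $T_0$, so its out-weight remains at most $b$.

Write $R_{q+1}=F$, and let $\gamma_j$ be the density of $R_j$, so that
$\gamma_j=\gamma$ for $j\le q$ and $\gamma_{q+1}=\varphi$. Let
$\varepsilon=\varphi/8$.

\begin{CLAu}
There are numbers $x_{ij}\ge0$, for $1\le i<j\le q+1$, such that
$\sum_ix_{ij}=\gamma_j$ for each $j\ge2$, and
$\sum_jx_{ij}\le(1-\varepsilon)\gamma b_i$ for each $i\le q$.
\end{CLAu}

\begin{claimproof}
We can choose these greedily, in order of $j$, provided that
\[
 \gamma_2+\dots+\gamma_j\;\le\;(1-\varepsilon)\gamma(b_1+\dots+b_{j-1})
 \quad\hbox{for $2\le j\le q+1$.}
\]
If $j\le q$ and $b_{j-1}\ge2$, this is clear. If $j\le q$ and $b_{j-1}=1$,
then by (\ref{avgb}) the right-hand side is at least
$\gamma(j-1)+\gamma q_0-\varepsilon\ge\gamma(j-1)$. Otherwise the sum on the
right includes every nonzero $b_i$. Then the right-hand side is at least
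$1-r\varphi/2-\varepsilon-O(\theta)$, while the left-hand side is at most
$q\gamma+\varphi\le1-r\varphi$.
\end{claimproof}

For $i<j$, let each vertex of $R_j$ spread in-weight $x_{ij}/\gamma_j$ over
$R_i$. Each vertex of $R_i$ then has out-weight within a factor $1\pm5\theta$
of $\sum_jx_{ij}/\gamma$. Next, let each vertex of $X-V(T_0)$ spread whatever
in-weight it still lacks over $R_1\cup\dots\cup R_{q_0}$. It has at least
$\alpha D/4$ $H$-neighbors there, so this adds $O(\theta)$ to the out-weights
in these sets. Since $\theta$ is small compared with $\varepsilon$, no
out-weight exceeds $b$.

\step{4} We use $\Pi$ to complete the out-weights. Let each vertex $u\notin
F$ spread over $\Pi$ the amount by which its out-weight falls short of
$b(u)$. Consider $v\in\Pi$. Before this step, the $H$-neighbors of $v$ in $R$
had total out-weight
\[
 \Bigl(\sum_{i<j}x_{ij}+O(\theta)\Bigr)D
 \;=\;\bigl((q-1)\gamma+\varphi+O(\theta)\bigr)D
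 \;=\;\bigl(1-r\varphi+O(\theta)\bigr)D .
\]
So their total shortfall was $(r\varphi/2+O(\theta))D$. The $H$-neighbors of
$v$ in $X$ had total shortfall $O(\theta D)$. As $\Pi$ has density
$r\varphi$, the in-weight of $v$ is now $\frac12+O(\theta)$. Write it as
$1-g(v)$.

\step{5} We use $F$ to make the remaining errors very small. For an edge $uv$
of $H$ with $u\in F$ and $v\in\Pi$, let $h(uv)$ be $g(v)$ divided by the
number of $H$-neighbors of $v$ in $F$. Then $h(uv)=O(1/D)$, and
$h(u)=\sum_vh(uv)=r/2+O(\theta)$ lies between $r/3$ and $r$.

Independently for each $u\in F$, with probability $h(u)/r$ set $b(u)=r$ and
give each such edge $uv$ weight $rh(uv)/h(u)$, and otherwise set $b(u)=0$. In
either case $u$ has out-weight $b(u)$. Each $v\in\Pi$ receives a sum of at
most $D$ independent terms, each $O(1/D)$, with expected total $g(v)$. By
Hoeffding's inequality, the probability that this sum differs from $g(v)$ by
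more than $\eta\beta/2$ is exponentially small in $D$. Each such event is
mutually independent of all but at most $D^2$ others. By the Local Lemma we
may fix an outcome in which none of them occurs.

For each $v\in\Pi$, now adjust the weight of $a(v)v$ so that $v$ has
in-weight exactly $1$. The change is at most $\eta\beta/2\le\beta/4$, so the
weight stays nonnegative. At this point (\ref{aim}) holds, except that each
$v\in A_1$ has out-weight $b(v)+e(v)$ for some $e(v)$ with $|e(v)|\le\eta$.
Put $e=0$ elsewhere.

\step{6} We absorb the errors. The total weight is $n-1$, so
\[
 n-1\;=\;b(V-U_0)+r|U_0|/2+e(A_1).
\]
Outside $R\cup U_0\cup\{\rho\}$ the function $b$ takes only the values $0$
and $r$, and $b(\rho)=r+1$. So (\ref{sumb}) gives
$b(V-U_0)\equiv n-1\pmod r$. Thus $e(A_1)+r|U_0|/2$ is a multiple of $r$, and
Lemma \ref{absorb} provides $y$ and a flow in $\Gamma-U_0$.

For each $u\in U_0$, redefine $b(u)=ry(u)$ and change the weight of each edge
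$u\pi_i(u)$ from $r/(2M)$ to $ry(u)/M$. Then add the flow to the weights,
counting it as negative where it runs against the direction of an edge. The
weights stay nonnegative, because they were at least $\frac1{20}$ on the
edges of the trees $N_i$ and at least $r/(2M)\ge1/M$ on the other edges of
$\Gamma-U_0$. Every vertex is a source or a sink of the directed graph
$\Gamma$. By (\ref{demand}), the flow reduces the out-weight of each
$v\in A_1$ by $e(v)$, cancels the change in the in-weight of each port, and
leaves all other in-weights and out-weights unchanged. So (\ref{aim}) now
holds, and $b$ is integer-valued.

\step{7} We round. The conditions (\ref{aim}) form a bipartite transportation
problem with integer data, so they have a solution in nonnegative integers.
In this solution every vertex except $\rho$ has exactly one parent, which
precedes it. The edges of weight $1$ therefore form a spanning tree $T$ of
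$G$, in which $\rho$ has degree $k$ and every other vertex $v$ has degree
$b(v)+1$. By Step 2, $T$ has exactly $n_d$ vertices of degree $d$ for each
$d\notin\{1,k\}$. Since $T$ has $n$ vertices and degree sum $2n-2$, it also
has exactly $n_1$ leaves and $n_k$ vertices of degree $k$.
\end{proof}

\section{Concluding remarks}\label{remarks}

We return to the question of whether the toughness in Theorem \ref{win} can
be lowered. The following construction combines the pendant edges used in
\cite[Section 4]{ESYZ} with the device of joining many copies of a graph to a
clique, as in \cite{BBV}.

\begin{PROP}\label{barrier}
Let $k\ge3$ and $\varepsilon>0$. If some $\frac1\varepsilon$-tough graph has
no hamiltonian path, then some $\frac1{k-2+\varepsilon}$-tough graph has no
spanning $k$-tree.
\end{PROP}

\begin{proof}
Let $H$ be $\frac1\varepsilon$-tough with no hamiltonian path, and form $H^+$
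by adding $k-2$ pendant edges at every vertex. Then $H^+$ has no spanning
$k$-tree, and $c(H^+-S)\le1+(k-2+\varepsilon)|S|$ for every
$S\subseteq V(H^+)$. Let $u$ be a large integer and
$g=\lfloor(k-2+\varepsilon)u\rfloor$. Form $G$ by joining every vertex of $g$
disjoint copies of $H^+$ to every vertex of a clique $Q$ of order $u$.

If $G-S$ is disconnected then $Q\subseteq S$, so
\[
 c(G-S)\;\le\;g+(k-2+\varepsilon)(|S|-u)\;\le\;(k-2+\varepsilon)|S| .
\]
If $T$ were a spanning $k$-tree of $G$, then $T-Q$ would have at most
$(k-1)u+1$ components, and at least two of them in each copy of $H^+$. This is
impossible for large $u$, because $2(k-2+\varepsilon)>k-1$.
\end{proof}

Thus, if the path form of Chv\'atal's conjecture is false, then the constant
$\frac1{k-2}$ in Win's theorem is best possible for every $k\ge3$.
Unconditionally, the examples of \cite{BBV} give
$\frac1{k-2+\varepsilon}$-tough graphs with no spanning $k$-tree for every
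$\varepsilon>\frac49$. So the threshold for general graphs is strictly larger
than the value $\frac1{k-1}$ that suffices for $K_4$-minor-free graphs. We do
not know whether, conversely, Chv\'atal's conjecture implies an improvement
of Win's theorem.

\smallskip
Our proof of Theorem \ref{main} needs linearly many vertices that can be
switched between degrees $1$ and $k$, so it says nothing about sequences with
$o(n)$ leaves. The only lower bound on $t$ that we know is linear in
$\Delta$. This suggests the following common strengthening of Theorem
\ref{main} and the path form of Chv\'atal's conjecture.

\begin{QUES}
Is there a constant $c_0$ such that every $c_0\Delta$-tough graph on $n$
vertices has a spanning tree with degree sequence $\mathbf d$, whenever
$\mathbf d$ is the degree sequence of an $n$-vertex tree with maximum degree
at most $\Delta$?
\end{QUES}

\end{document}
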